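\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}} \def\cC{{\mathcal C}} \def\cD{{\mathcal D}}
\def\cF{{\mathcal F}} \def\cH{{\mathcal H}} \def\cI{{\mathcal I}}
\def\cK{{\mathcal K}} \def\cL{{\mathcal L}} \def\cO{{\mathcal O}}
\def\cP{{\mathcal P}} \def\cT{{\mathcal T}} \def\cZ{{\mathcal Z}}
\def\rC{{\mathrm C}} \def\rF{{\mathrm F}} \def\rG{{\mathrm G}}
\def\bbC{{\mathbb C}} \def\bbD{{\mathbb D}} \def\bbF{{\mathbb F}}
\def\bbG{{\mathbb G}} \def\bbN{{\mathbb N}} \def\bbZ{{\mathbb Z}}
\def\Ql{{\overline{\mathbb Q}_l}}
\def\ue{{\underline{e}}}
\def\tw{{\mathrm{tw}}} \def\ex{{\mathrm{ex}}}
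\def\red{{\mathrm{red}}} \def\rad{{\mathrm{rad}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\def\IC{{\mathrm{IC}}}

\begin{document}

\title[Stalks and Bridgeland's Hall algebra]{Sheaf realization of Bridgeland's Hall algebra via stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Lan and Xiao realized Bridgeland's Hall algebra of a Dynkin quiver by perverse sheaves on varieties of two-periodic projective complexes. We give a shorter proof of their theorem by computing with the functionals which take a sheaf to its stalks. These functionals span the same $\bbZ[v,v^{-1}]$-lattice as the duals of the simple perverse sheaves. The realization, the bases of the localized algebras and the comparison of integral forms all follow quickly from this fact and its proof. We also find that these bases have positive structure constants.
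\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\mathbf{Q}$ be a Dynkin quiver, $\mathbf{U}_v$ the associated quantum group, and $\cZ=\bbZ[v,v^{-1}]$.

Ringel recovered the positive part of $\mathbf{U}_v$ by counting extensions of representations of $\mathbf{Q}$ over finite fields \cite{Ringel-1990}, and he showed that the counts are polynomial in the size of the field \cite{Ringel-Hall}. Lusztig replaced the counting functions by perverse sheaves \cite{Lusztig-1990,Lusztig-1991}, and the simple ones gave the canonical basis.

Bridgeland obtained the whole quantum group from the Hall algebra of two-periodic projective complexes, by inverting the contractible complexes and passing to a quotient \cite{Bridgeland}. Qin found a geometric model on cyclic quiver varieties \cite{Qin}, which Scherotzke and Sibilla related to Bridgeland's construction \cite{SS}. Berenstein and Greenstein constructed a bar-invariant basis of the quantum group algebraically \cite{BG}, and Lu and Pan constructed one inside Hall algebras \cite{LP}.

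Fang, Lan and Xiao worked on the varieties of two-periodic projective complexes themselves \cite{FLX}. They showed that a restriction functor on semisimple complexes produces Bridgeland's Hall algebra, together with an integral form and a basis. The purpose of this paper is to simplify the proof of their result.

\subsection{Main result}

Let $\cC_2(\cP)$ be the category of two-periodic complexes of projective representations of $\mathbf{Q}$ over $\overline{\bbF}_q$. Each object $M$ gives an orbit $\cO_M$ in a variety of complexes, and hence a simple perverse sheaf. The classes $I_M$ of these sheaves form a $\cZ$-basis of the Grothendieck group $\cK^{ss}$ of equivariant semisimple complexes. The restriction functor defines a product $*$ on the graded dual $\cK^{ss,*}$. Let $\{I_M^*\}$ be the dual basis and $\tilde I_M^*=v^{-\dim\cO_M}I_M^*$. The following is \cite[Theorem 1.1]{FLX}. In each row of isomorphisms, the first algebra is Bridgeland's and the second is its version for functions.

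\begin{theorem}[= Theorem \ref{main}]\label{intro main}
The elements $\tilde I^*_{K_P},\tilde I^*_{K_P^*}$ $(P\in\cP)$ attached to the contractible complexes generate a left and right Ore set in $\cK^{ss,*}$. Let $\cD\cK^{ss,*}$ be the localization, and $\cD\cK^{ss,*,\red}$ its quotient by the relations $\tilde I^*_{K_P}*\tilde I^*_{K_P^*}=1$. Then the trace of Frobenius induces algebra isomorphisms
\begin{align*}
\cD\cH(\cA_q)&\cong\cD\tilde\cH^*(\cA_q)\cong\bbC\otimes_\cZ\cD\cK^{ss,*},\\
\cD\cH^\red(\cA_q)&\cong\cD\tilde\cH^{*,\red}(\cA_q)\cong\bbC\otimes_\cZ\cD\cK^{ss,*,\red}.
\end{align*}
\end{theorem}

We compute with the functional $\delta_M$ which sends a mixed complex to the class of its stalk at $M$. One application of base change shows that the $\delta_M$ multiply by the defining formula of the Hall algebra. In particular, a contractible complex $K$ acts on either side by $\delta_M\mapsto\delta_{K\oplus M}$, up to a power of $v$. Theorem \ref{intro main} is therefore reduced to the following statement.

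\begin{theorem}[= Theorem \ref{lattice}]\label{intro lattice}
We have $\bigoplus_M\cZ\delta_M=\bigoplus_M\cZ I_M^*$.
\end{theorem}

The proof uses the characterization of $I_M^*$ by self-duality and a bound on weights. The same characterization shows that $I_K^**I_M^*$ is a power of $v$ times $I^*_{K\oplus M}$. This gives \cite[Theorem 1.3]{FLX}, with positivity in addition. Below, $\tilde\cI^*$ and $\tilde\cI^{*,\red}$ are the groups generated by the inverted elements, and $\cI^{*,\rad}$ consists of the $I_M^*$ such that $M$ has no nonzero contractible summand.

\begin{theorem}[= Theorem \ref{basis}]
The sets $\tilde\cI^**\cI^{*,\rad}$ and $\tilde\cI^{*,\red}*\cI^{*,\rad}$ are $\cZ$-bases of $\cD\cK^{ss,*}$ and $\cD\cK^{ss,*,\red}$ respectively. Their structure constants lie in $\bbN[v,v^{-1}]$.
\end{theorem}

We also recover the positivity in $\cK^{ss,*}$ \cite[Proposition 1.2]{FLX} and the comparison of integral forms \cite[Theorem 8.1]{FLX}. No result of \cite{FLX} is assumed. The following steps of that paper are no longer needed:
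\begin{itemize}
\item the proof of coassociativity on the level of functors (\S3.3);
\item the comparison of extensions with cones in the homotopy category (\S2.2, \S4);
\item the transfer of the relations for contractible complexes from the Hall algebras by interpolation (\S6.3, \S7.2);
\item the analysis of supports and the elimination along the degeneration order which produce the bases (\S7.2);
\item the separate inductions which compare the integral forms (\S8.2).
\end{itemize}
We do not discuss the induction functor of \cite{FLX} or the comparison with Lusztig's basis, which play no role in these statements.

Our geometric inputs are those of \cite{FLX}: the trace formula, the theory of weights and Braden's theorem. We also use Ringel's Hall polynomials for $\mathbf{Q}$, for the following reason. The trace map respects the comultiplication of $\cK^{ss}$ because the Frobenius eigenvalues produced by the restriction functor are powers of $\sqrt q$. Purity gives only their absolute values, and this point is left implicit in \cite[\S6.3]{FLX}. Here it is a consequence of Theorem \ref{intro lattice}, see Proposition \ref{semisimple}.

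Several ideas are borrowed. The varieties, the restriction functor and the description of the fibers involved in it come from \cite{FLX}. Identifying intersection cohomology through duality and weights is the method of Kazhdan and Lusztig \cite{KL}, applied to Dynkin quivers in \cite{Lusztig-1990}. Lemma \ref{ext} and Corollary \ref{leading}(b) are versions of computations in \cite[\S\S3--4]{Bridgeland}. Lemma \ref{subalgebra} amounts to the existence of Hall polynomials for $\cC_2(\cP)$, due to Chen and Deng \cite{CD} (see also \cite{SS}); we include a short proof. The argument for Proposition \ref{KI} is a geometric counterpart of the compatibility of bar-invariant bases with the Cartan part in \cite{BG} and \cite[Theorem A]{LP}.

\subsection{Structure of the paper}

In \S\ref{prelim} we collect standard facts. In \S\ref{restriction} we compute the product of two stalk functionals. In \S\ref{realization} we prove Theorems \ref{intro lattice} and \ref{intro main}. The bases are treated in \S\ref{bases}, and the integral forms in \S\ref{comparison}.

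\section{Preliminaries}\label{prelim}

Let $I$ be the vertex set of $\mathbf{Q}$ and $k=\overline{\bbF}_q$. Write $\cA$ and $\cA_q$ for the categories of finite-dimensional representations over $k$ and $\bbF_q$, and $\cP,\cP_q$ for their subcategories of projectives. The class of $A$ in the Grothendieck group $K(\cA)$ is $\hat A$. The classes of the indecomposable projectives $P_i$ $(i\in I)$ form a basis, and the Euler form satisfies $\langle\hat P,\hat A\rangle=\dim\Hom_\cA(P,A)$ for $P\in\cP$. By Gabriel's theorem, indecomposable representations have no self-extensions and only scalar endomorphisms, and extension of scalars identifies the isomorphism classes over $\bbF_{q^n}$ with those over $k$.

\subsection{Two-periodic projective complex}\label{complexes}

The source for this subsection is \cite[\S\S3--4]{Bridgeland}. Everything in it holds over each $\bbF_{q^n}$ as well as over $k$, compatibly with extension of scalars.

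An object $M=(M^1,M^0,d^1,d^0)$ of $\cC_2(\cP)$ consists of projectives $M^j$ and maps $d^j:M^j\to M^{j+1}$ with $d^{j+1}d^j=0$, for $j\in\bbZ_2$. Its shift is $M^*=(M^0,M^1,-d^0,-d^1)$. The symbols $\Hom$ and $\Ext^1$ without subscript refer to complexes. Put
$$\hat M=\hat M^0-\hat M^1,\qquad |M,N|=\langle\hat M^1,\hat N^1\rangle+\langle\hat M^0,\hat N^0\rangle.$$
For $P\in\cP$ let $K_P=(P,P,1,0)$. For $A\in\cA$ with minimal projective resolution $d_A:P_A\hookrightarrow Q_A$, let $C_A=(P_A,Q_A,d_A,0)$. By \cite[Lemma 4.2]{Bridgeland}, every complex decomposes as
\begin{equation}\label{decomposition}
M\cong K_P\oplus K_Q^*\oplus C_A\oplus C_B^*.
\end{equation}
Here $A=H^0(M)$, $B=H^1(M)$, $\im d^1\cong P\oplus P_A$ and $M^1\cong P\oplus Q\oplus P_A\oplus Q_B$. So the decomposition is unique, and $M$ is determined by its cohomology, $\im d^1$ and $M^1$. In particular, the set $\Lambda$ of isomorphism classes is the same over all our fields. We call $M$ \emph{contractible} if $A=B=0$, and \emph{radical} if $P=Q=0$.

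Let $Z(M,N)$ be the space of pairs $f=(f^j:M^j\to N^{j+1})_{j\in\bbZ_2}$ with $d_Nf+fd_M=0$. Such a pair defines a complex $L_f$ with terms $M^j\oplus N^j$ and differential $\left(\begin{smallmatrix}d_M&0\\ f&d_N\end{smallmatrix}\right)$, which is an extension of $M$ by $N$. Every extension splits in each degree, so there is an exact sequence
\begin{equation}\label{four term}
0\to\Hom(M,N)\to\bigoplus_{j}\Hom_\cA(M^j,N^j)\xrightarrow{\partial}Z(M,N)\to\Ext^1(M,N)\to0,
\end{equation}
where $\partial s=d_Ns-sd_M$. The rank of $\partial$ is
$$\beta(M,N)=|M,N|-\dim\Hom(M,N),$$
which is additive in $M$ and in $N$. A subscript $L$ on $Z(M,N)$ or $\Ext^1(M,N)$ denotes the locus where the middle term is isomorphic to $L$.

\begin{lemma}\label{ext}
{\rm(a)} If $K=K_P\oplus K_Q^*$, then $\Ext^1(K,M)=\Ext^1(M,K)=0$ and
\begin{align*}
\Hom(K,M)&\cong\Hom_\cA(P,M^1)\oplus\Hom_\cA(Q,M^0),\\
\Hom(M,K)&\cong\Hom_\cA(M^0,P)\oplus\Hom_\cA(M^1,Q).
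\end{align*}
{\rm(b)} We have $\Ext^1(C_A,C_B)\cong\Ext^1_\cA(A,B)$. An extension with middle term $D$ corresponds to one with middle term $K\oplus C_D$, where $K$ is contractible and depends only on $A,B,D$.\\
{\rm(c)} We have $\Ext^1(C_A,C_B^*)\cong\Hom_\cA(A,B)$. The middle term corresponding to $\varphi$ depends only on the isomorphism classes of $A,B,\Ker\varphi,\Coker\varphi$.
\end{lemma}

\begin{proof}
(a) A morphism $K_P\to M$ is freely determined by its component in degree $1$, and a morphism $M\to K_P$ by its component in degree $0$. With the shift, this gives the formulas. They show that $\Hom(K,-)$ and $\Hom(-,K)$ are exact on degreewise split sequences, so the extension groups vanish.

(b) Since $d_B$ is injective, $Z(C_A,C_B)$ consists of the pairs $(f^1,0)$ with $f^1:P_A\to Q_B$ arbitrary. Its quotient by $\im\partial$ is the cokernel of $\Hom_\cA(Q_A,B)\to\Hom_\cA(P_A,B)$, which is $\Ext^1_\cA(A,B)$. The complex $L_f$ is a projective resolution of the middle term $D$, and its terms do not depend on $f$.

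(c) Here $Z(C_A,C_B^*)$ consists of the morphisms $C_A\to C_B$, and $\im\partial$ of the null-homotopic ones. If $f$ induces $\varphi:A\to B$, the long exact sequence gives $H^0(L_f)\cong\Ker\varphi$ and $H^1(L_f)\cong\Coker\varphi$. Moreover, $L_f$ has $\im d^1\cong P_A$ and $L_f^1=P_A\oplus Q_B$ for every $f$.
\end{proof}

By (a), (b) and \eqref{decomposition}, every indecomposable complex $M$ has $\Ext^1(M,M)=0$.

\subsection{Bridgeland's Hall algebra}\label{hall}

Given a square root $v_q$ of $q$, the Hall algebra $\cH^\tw(\cC_2(\cP_q))$ of \cite{Bridgeland} is the associative $\bbC$-algebra with basis $\{b_M\mid M\in\Lambda\}$ and product
\begin{equation}\label{hall product}
b_M*b_N=v_q^{|M,N|}\sum_{L}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}\,b_L,
\end{equation}
all counts being taken over $\bbF_q$. In \cite{FLX}, the element $b_M$ is written $a_Mu_{[M]}$. Inverting all $b_{K_P},b_{K_P^*}$ gives $\cD\cH(\cA_q)$. Imposing in addition $b_{K_P}*b_{K_P^*}=1$ gives Bridgeland's Hall algebra $\cD\cH^\red(\cA_q)$.

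For representations $A,B,D$ over $\bbF_{q^n}$, let $g^D_{AB}$ count the subrepresentations of $D$ isomorphic to $B$ with quotient isomorphic to $A$. Ringel proved that $g^D_{AB}$ is an integer polynomial in $q^n$ \cite{Ringel-Hall}. So is $a_A=|\Aut A|$, because $\End A$ modulo its radical is a product of matrix algebras over $\bbF_{q^n}$. Hence the following numbers are rational functions of $q^n$:
\begin{equation}\label{counts}
\begin{gathered}
|\Ext^1_\cA(A,B)_D|=g^D_{AB}\,|\Hom_\cA(A,B)|\,a_Aa_B/a_D,\\
|\{\varphi:A\to B\mid\Ker\varphi\cong A',\ \Coker\varphi\cong B'\}|=\sum_Dg^A_{DA'}\,a_D\,g^B_{B'D}.
\end{gathered}
\end{equation}
The first equality is Riedtmann's formula \cite{Riedtmann}. The second is obtained by factoring $\varphi$ through its image $D$.

\subsection{Mixed equivariant complex}\label{mixed}

Our references are \cite[\S5]{BBD} and \cite[Chapters 5 and 6]{Achar}. Fix a prime $l\nmid q$, an isomorphism $\Ql\cong\bbC$, and the square root $\sqrt q$ used for half Tate twists. Varieties, group actions and mixed complexes are defined over $\bbF_q$.

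The Grothendieck ring of mixed complexes on a point is a group ring $R=\bbZ[W]$. Here $W\subset\Ql^{\times}$ is the group of Frobenius eigenvalues which occur, and each $\lambda\in W$ has an integer weight. We embed $\cZ$ in $R$ by
$$v=\big[\Ql[-1](-\tfrac12)\big]=-[\sqrt q].$$
Thus $\cZ$ is the group ring of the subgroup generated by $\sqrt q$, and $R$ is free over $\cZ$. Verdier duality $\bbD$ acts on $R$ by $\overline{[\lambda]}=[\lambda^{-1}]$. Let $R^-$ be the span of the $[\lambda]$ of negative weight. Let $\pi:R\to\cZ$ be the projection which kills $[\lambda]$ unless $\lambda$ is a power of $\sqrt q$. It is $\cZ$-linear, commutes with the bar, and preserves $R^-$.

For $n\geqslant1$, let $\tr_n:R\to\bbC$ be the ring homomorphism $[\lambda]\mapsto\lambda^n$. We regard $\bbC$ as an $R$-algebra through $\tr_1$, and take $v_q=\tr_1(v)=-\sqrt q$ as in \cite{FLX}. For a variety $Y$, let $[Y]\in R$ be the class of $R\Gamma_c(Y,\Ql)$. An affine space of dimension $m$ has class $v^{2m}$, and the trace formula reads $\tr_n[Y]=|Y(\bbF_{q^n})|$.

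\begin{lemma}\label{traces}
{\rm(a)} An element of $R$ killed by every $\tr_n$ is zero.\\
{\rm(b)} If $h(q^n)|Y(\bbF_{q^n})|=g(q^n)$ for all $n\geqslant1$, where $g,h\in\bbZ[t]$ and $h\neq0$, then $[Y]\in\cZ$.
\end{lemma}

\begin{proof}
Part (a) is the non-vanishing of Vandermonde determinants. In (b) it gives $h(v^2)[Y]=g(v^2)$, so $h(v^2)([Y]-\pi[Y])=0$. Since $R$ is free over $\cZ$, we get $[Y]=\pi[Y]$.
\end{proof}

Suppose that a connected group acts on $X$ with finitely many orbits, each having a rational point with connected stabilizer. For an orbit $\cO$, put $\IC_\cO=\IC(\cO,\Ql)(\frac{\dim\cO}2)$. We use the following standard facts.
\begin{enumerate}
\item[(P1)] The simple mixed equivariant perverse sheaves are the twists of the $\IC_\cO$ by the $\lambda\in W$. Hence the $[\IC_\cO]$ form an $R$-basis of the Grothendieck group of mixed equivariant complexes, and the class of a complex does not depend on its equivariant structure.
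\item[(P2)] The complex $\IC_\cO$ is self-dual and pure of weight $0$, with support $\overline\cO$. Its stalks on $\cO$ have class $v^{-\dim\cO}$. On any other orbit $\cO'$, its stalk cohomology $H^i$ has weights $\leqslant i$ and vanishes for $i\geqslant-\dim\cO'$.
\item[(P3)] If $\cF$ is pure of weight $0$, then ${}^pH^n(\cF)$ is pure of weight $n$. Over $k$, these perverse sheaves are semisimple and $\cF\cong\bigoplus_n{}^pH^n(\cF)[-n]$.
\end{enumerate}

Now let $\bbG_m$ act linearly on a vector space, and let $X$ be a stable closed subvariety with fixed locus $X^0$. Let $X^+$ and $X^-$ be the loci where $t.x$ has a limit as $t\to0$ and as $t\to\infty$ respectively. Write $\iota^\pm:X^\pm\to X$ for the inclusions and $\kappa^\pm:X^\pm\to X^0$ for the limit maps. Braden's theorem, applied to the ambient vector space, takes the following form.

\begin{theorem}[{\cite[Theorems 1, 8 and formula (1)]{Braden}}]\label{braden}
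For a $\bbG_m$-equivariant mixed complex $\cF$ on $X$, we have $\bbD\,\kappa^+_!(\iota^+)^*\cF\cong\kappa^-_!(\iota^-)^*\,\bbD\cF$. If $\cF$ is pure of weight $0$, then so is $\kappa^+_!(\iota^+)^*\cF$.
\end{theorem}

\section{Restriction functor and stalks}\label{restriction}

\subsection{Moduli variety and stalk functionals}

For $\ue=(e^1,e^0)\in\bbN[I]\times\bbN[I]$, put $P^j=\bigoplus_ie^j_iP_i$. Let $\rC_\ue$ be the variety of differentials $(d^1,d^0)$ on $(P^1,P^0)$, with the action of the connected group $\rG_\ue=\Aut(P^1)\times\Aut(P^0)$. The orbits $\cO_M$ correspond to the isomorphism classes of complexes with these terms. By \eqref{decomposition} they are finite in number, and each has a rational point, unique up to $\rG_\ue(\bbF_q)$. The stabilizer $\Aut(M)$ is open in $\End(M)$. So it is connected, and
$$\dim\cO_M=\beta(M,M).$$
We write $L\succ M$ if $\cO_M\subset\overline{\cO_L}\setminus\cO_L$.

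Let $\cK_\ue$ be the Grothendieck group of mixed $\rG_\ue$-equivariant complexes on $\rC_\ue$. By (P1), the classes $I_M$ of the sheaves $\IC_M=\IC_{\cO_M}$ form an $R$-basis of $\cK=\bigoplus_\ue\cK_\ue$. Let $\{I_M^*\}$ be the dual basis of
$$\cK^*=\bigoplus_\ue\cK^*_\ue,\qquad\cK_\ue^*=\Hom_R(\cK_\ue,R).$$

\begin{definition}
The stalk functional $\delta_M\in\cK^*$ sends $[\cF]$ to the class in $R$ of the stalk of $\cF$ at a rational point of $\cO_M$. We put
$$S_M^*=v^{\dim\cO_M}\delta_M,\qquad\tilde I_M^*=v^{-\dim\cO_M}I_M^*.$$
\end{definition}

\begin{lemma}\label{triangular}
{\rm(a)} We have
$$S_M^*\in I_M^*+\sum_{L\succ M}R^-I_L^*,\qquad I_M^*\in S_M^*+\sum_{L\succ M}R^-S_L^*.$$
{\rm(b)} If $\Ext^1(M,M)=0$, then $S_M^*=I_M^*$, that is, $\delta_M=\tilde I_M^*$.
\end{lemma}

\begin{proof}
(a) The coefficient of $I_L^*$ in $S_M^*$ is $v^{\dim\cO_M}\delta_M(I_L)$, so the first formula follows from (P2). Inverting a unitriangular matrix gives the second, since $R^-$ is closed under products.

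(b) The tangent space of $\rC_\ue$ at $M$ lies in $Z(M,M)$, which has dimension $\beta(M,M)=\dim\cO_M$ by \eqref{four term}. Hence there is no $L\succ M$.
\end{proof}

In particular, the $\delta_M$ form an $R$-basis of $\cK^*$. The dual basis of $\cK$ consists of the constant sheaves on the orbits, extended by zero.

\subsection{Restriction functor}

Let $\ue=\ue'+\ue''$, and decompose $P^j=P'^j\oplus P''^j$ accordingly. Write $|\ue',\ue''|$ for the common value of $|M,N|$ on $\rC_{\ue'}\times\rC_{\ue''}$. Let $\rF\subset\rC_\ue$ consist of the differentials preserving $(P''^1,P''^0)$. Taking diagonal blocks and taking the inclusion give $\rG_{\ue'}\times\rG_{\ue''}$-equivariant maps
$$\rC_{\ue'}\times\rC_{\ue''}\xleftarrow{\ \kappa\ }\rF\xrightarrow{\ \iota\ }\rC_\ue.$$
The restriction functor of \cite{FLX} is
$$\Res^\ue_{\ue',\ue''}=\kappa_!\iota^*[|\ue',\ue''|](\tfrac{|\ue',\ue''|}2).$$
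Since $\IC_{\cO_M\times\cO_N}=\IC_M\boxtimes\IC_N$, (P1) identifies the Grothendieck group of its target with $\cK_{\ue'}\otimes_R\cK_{\ue''}$. So these functors define a map $r:\cK\to\cK\otimes_R\cK$ with components $v^{-|\ue',\ue''|}\kappa_!\iota^*$. Its transpose is a product $*$ on $\cK^*$, written $*_r$ in \cite{FLX}.

\begin{proposition}\label{product}
For all $M,N\in\Lambda$, we have
$$\delta_M*\delta_N=v^{-|M,N|}\sum_L\,[Z(M,N)_L]\,\delta_L.$$
\end{proposition}

\begin{proof}
Evaluate both sides on the constant sheaf of $\cO_L$, extended by zero. The fiber of $\kappa$ over $(M,N)$ is $\{L_f\mid f\in Z(M,N)\}$, and it meets $\cO_L$ in $Z(M,N)_L$. So the equality is base change for $\kappa_!$.
\end{proof}

The $\rG_\ue(\bbF_q)$-invariant functions on the sets $\rC_\ue(\bbF_q)$ carry the comultiplication $v_q^{-|\ue',\ue''|}\kappa_!\iota^*$, where $\kappa_!$ now sums over fibers. Their graded dual is denoted by $\tilde\cH^{\tw,*}(\cC_2(\cP_q))$. It has a basis $\{1^*_{\cO_M}\}$, where $1^*_{\cO_M}$ is evaluation at $M$. The trace map $\chi$ sends $[\cF]$ to the function $M\mapsto\tr_1\delta_M[\cF]$, so its transpose $\chi^*$ sends $1^*_{\cO_M}$ to $1\otimes\delta_M$.

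\begin{corollary}\label{isomorphism}
The algebra $\cK^*$ is associative with unit $\delta_0$. The assignments $b_M\mapsto1^*_{\cO_M}\mapsto1\otimes\delta_M$ are algebra isomorphisms
$$\cH^\tw(\cC_2(\cP_q))\longrightarrow\tilde\cH^{\tw,*}(\cC_2(\cP_q))\xrightarrow{\ \chi^*\ }\bbC\otimes_R\cK^*.$$
\end{corollary}

\begin{proof}
The last two algebras have structure constants $v_q^{-|M,N|}|Z(M,N)_L(\bbF_q)|$. By \eqref{four term},
\begin{equation}\label{cocycles}
|Z(M,N)_L(\bbF_q)|=q^{\beta(M,N)}|\Ext^1(M,N)_L|=q^{|M,N|}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|},
\end{equation}
so these are the constants in \eqref{hall product}. In the same way, $\tr_n$ takes the structure constants of $\cK^*$ to those of the Hall algebra over $\bbF_{q^n}$. Associativity follows from Lemma \ref{traces}(a).
\end{proof}

\begin{corollary}\label{leading}
{\rm(a)} We have
$$\delta_M*\delta_N\in v^{2\beta(M,N)-|M,N|}\delta_{M\oplus N}+\sum_{L\succ M\oplus N}R\,\delta_L.$$
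{\rm(b)} If $K=K_P\oplus K_Q^*$, then
$$\delta_K*\delta_M=v^{\langle\hat P-\hat Q,\hat M\rangle}\delta_{K\oplus M},\qquad\delta_M*\delta_K=v^{-\langle\hat M,\hat P-\hat Q\rangle}\delta_{K\oplus M}.$$
\end{corollary}

\begin{proof}
(a) As $L_{tf}\cong L_f$ for $t\neq0$, the orbit closure of $L_f$ contains $L_0=M\oplus N$. If $L_f\cong M\oplus N$, then $\Hom(M,L_f)\to\Hom(M,M)$ is onto by a dimension count, so the extension splits. Thus $Z(M,N)_{M\oplus N}=\im\partial$, which has class $v^{2\beta(M,N)}$.

(b) By Lemma \ref{ext}(a), only the first term in (a) occurs. The two exponents are $|K,M|-2\dim\Hom(K,M)$ and $|M,K|-2\dim\Hom(M,K)$, and the same lemma evaluates them.
\end{proof}

\section{Realization of Bridgeland's Hall algebra by perverse sheaves}\label{realization}

\subsection{Hyperbolic localization and bar-involution}\label{bar section}

Define an involution of $\cK^*$ by $\bar x[\cF]=\overline{x[\bbD\cF]}$. It is semilinear for the bar on $R$, and it fixes each $I_M^*$ by (P2).

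Let $\bbG_m\to\rG_\ue$ act by scaling $P''^1$ and $P''^0$. It multiplies the two off-diagonal blocks of a differential by $t$ and $t^{-1}$. So for $X=\rC_\ue$ we have $X^0=\rC_{\ue'}\times\rC_{\ue''}$ and $(\kappa^+,\iota^+)=(\kappa,\iota)$, while $(\kappa^-,\iota^-)$ is the same diagram with $\ue'$ and $\ue''$ exchanged. By Theorem \ref{braden}, the restriction functor preserves purity of weight $0$, and
\begin{equation}\label{bar}
\overline{x*y}=v^{|\ue',\ue''|+|\ue'',\ue'|}\,\bar y*\bar x\qquad(x\in\cK^*_{\ue'},\ y\in\cK^*_{\ue''}).
\end{equation}

\begin{lemma}\label{unique}
The only bar-invariant element of $S_M^*+\sum_LR^-S_L^*$ is $I_M^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{triangular}(a), this set equals $I_M^*+\sum_LR^-I_L^*$. The $I_L^*$ are bar-invariant, and no nonzero element of $R^-$ is.
\end{proof}

\subsection{The lattice of stalk functionals}

Put $\cL=\bigoplus_M\cZ\delta_M\subset\cK^*$.

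\begin{lemma}\label{subalgebra}
The lattice $\cL$ is a $\cZ$-subalgebra of $\cK^*$.
\end{lemma}

\begin{proof}
Let $(M,N)$ be $(C_A,C_B)$ or $(C_A,C_B^*)$. By \eqref{cocycles}, Lemma \ref{ext} and \eqref{counts}, the number of $\bbF_{q^n}$-points of $Z(M,N)_L$ is a rational function of $q^n$. So $\delta_M*\delta_N\in\cL$ by Lemma \ref{traces}(b). It follows from Corollary \ref{leading} that the products
$$\delta_K*\delta_{C_A}*\delta_{C_B^*}\qquad(K\text{ contractible},\ A,B\in\cA)$$
lie in $\cL$. Their matrix in the basis $\{\delta_M\}$ is triangular with powers of $v$ on the diagonal, so they form a $\cZ$-basis of $\cL$.

By Lemma \ref{ext}(b), each $\delta_{C_{A'}}*\delta_{C_A}$ is a $\cZ$-combination of elements $\delta_{K'}*\delta_{C_D}$ with $K'$ contractible. Also, $\delta_K$ commutes with $\delta_{C_{A'}}$ up to a power of $v$. Hence $\cL$ is stable under left multiplication by every $\delta_{C_{A'}}$, as well as by every $\delta_K$. By Proposition \ref{product}, the map $\delta_M\mapsto\delta_{M^*}$ is an algebra automorphism, so the same holds for every $\delta_{C_{B'}^*}$. Thus $\cL$ is stable under left multiplication by the basis above.
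\end{proof}

\begin{theorem}\label{lattice}
We have $\cL=\bigoplus_M\cZ I_M^*$.
\end{theorem}

\begin{proof}
We first show that $\overline{\delta_M}\in\cL$, by induction on $\ue$ and, for fixed $\ue$, by descending induction along $\succ$. If $M$ is zero or indecomposable, then $S_M^*=I_M^*$ is bar-invariant by Lemma \ref{triangular}(b). Otherwise write $M=M'\oplus M''$ with nonzero summands. By Corollary \ref{leading}(a) and Lemma \ref{subalgebra}, $\delta_M$ is a $\cZ$-combination of $\delta_{M'}*\delta_{M''}$ and the $\delta_L$ with $L\succ M$. Then \eqref{bar} and Lemma \ref{subalgebra} complete the induction.

Extend $\pi$ to a projection $\cK^*\to\cL$ by $\pi(\sum c_LS_L^*)=\sum\pi(c_L)S_L^*$. It commutes with the bar-involution, because the matrix of that involution in the basis $\{S_L^*\}$ has entries in $\cZ$. So $\pi(I_M^*)$ is a bar-invariant element of $S_M^*+\sum_LR^-S_L^*$, and Lemma \ref{unique} gives $I_M^*=\pi(I_M^*)\in\cL$. By unitriangularity, the $I_M^*$ form a $\cZ$-basis of $\cL$.
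\end{proof}

\subsection{Semisimple Grothendieck group and localization}

Let $\cK^{ss}$ be the direct sum of the split Grothendieck groups of equivariant semisimple complexes on the $\rC_\ue$ over $k$, with $v$ acting by $[-1]$. It is free over $\cZ$ on the simple perverse sheaves. As in \cite{FLX}, a shift of a simple perverse sheaf is given the Frobenius structure $\IC_M[n](\frac n2)$. This identifies $\cK^{ss}$ and its graded $\cZ$-dual with
$$\cK^{ss}=\bigoplus_M\cZ I_M\subset\cK,\qquad\cK^{ss,*}=\bigoplus_M\cZ I_M^*=\cL\subset\cK^*.$$
The next proposition says that restriction of semisimple complexes over $k$ induces the map $r$ on $\cK^{ss}$. Thus $\cK^{ss,*}=\cL$ as algebras.

\begin{proposition}\label{semisimple}
The complex $\Res^\ue_{\ue',\ue''}\IC_L$ is semisimple over $k$. If $m_n$ is the multiplicity in it of $(\IC_M\boxtimes\IC_N)[-n]$, then the coefficient of $I_M\otimes I_N$ in $r(I_L)$ is $\zeta^L_{M,N}=\sum_nm_nv^n$.
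\end{proposition}

\begin{proof}
The complex is pure of weight $0$ by \S\ref{bar section}. By (P3) it is semisimple over $k$, and
$$\zeta^L_{M,N}=\sum_n(-1)^n\big([\lambda_{n,1}]+\dots+[\lambda_{n,m_n}]\big),$$
where $\lambda_{n,i}$ has weight $n$. Terms of opposite sign have different weights, so nothing cancels. On the other hand, $\zeta^L_{M,N}$ is the coefficient of $I_L^*$ in $I_M^**I_N^*$, which lies in $\cZ$ by Lemma \ref{subalgebra} and Theorem \ref{lattice}. Hence $\lambda_{n,i}=(\sqrt q)^n$ for all $n$ and $i$.
\end{proof}

Define $\cD\tilde\cH^*(\cA_q)$ and $\cD\tilde\cH^{*,\red}(\cA_q)$ from $\tilde\cH^{\tw,*}(\cC_2(\cP_q))$ as in \S\ref{hall}, with $1^*_{\cO_K}$ in place of $b_K$. Note that for $K=K_P\oplus K_Q^*$, Lemma \ref{ext}(a) gives $\dim\cO_K=\langle\hat P+\hat Q,\hat P+\hat Q\rangle$, so $\tilde I_K^*$ is normalized as in \cite{FLX}.

\begin{theorem}\label{main}
The elements $\tilde I^*_{K_P},\tilde I^*_{K_P^*}$ $(P\in\cP)$ generate a left and right Ore set of non-zero-divisors in $\cK^{ss,*}$. Put
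\begin{align*}
\cD\cK^{ss,*}&=\cK^{ss,*}[(\tilde I^*_{K_P})^{-1},(\tilde I^*_{K_P^*})^{-1}\mid P\in\cP],\\
\cD\cK^{ss,*,\red}&=\cD\cK^{ss,*}/\langle\tilde I^*_{K_P}*\tilde I^*_{K_P^*}-1\mid P\in\cP\rangle.
\end{align*}
Then the maps of Corollary \ref{isomorphism} induce algebra isomorphisms
\begin{align*}
\cD\cH(\cA_q)&\cong\cD\tilde\cH^*(\cA_q)\cong\bbC\otimes_\cZ\cD\cK^{ss,*},\\
\cD\cH^\red(\cA_q)&\cong\cD\tilde\cH^{*,\red}(\cA_q)\cong\bbC\otimes_\cZ\cD\cK^{ss,*,\red}.
\end{align*}
\end{theorem}

\begin{proof}
For contractible $K$ and $K'$, we have $\tilde I_K^*=\delta_K$ by Lemma \ref{triangular}(b), and $\delta_K*\delta_{K'}=\delta_{K\oplus K'}$ by Corollary \ref{leading}(b). So the given elements generate the monoid
$$\Sigma=\{\delta_K\mid K\text{ contractible}\}.$$
The $\delta_M$ form a $\cZ$-basis of $\cK^{ss,*}$ by Theorem \ref{lattice}. Left and right multiplication by $\delta_K$ both send $\delta_M$ to a unit multiple of $\delta_{K\oplus M}$. Hence they are injective and have the same image, which gives the Ore conditions.

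We have $\bbC\otimes_\cZ\cK^{ss,*}=\bbC\otimes_R\cK^*$, and the isomorphisms of Corollary \ref{isomorphism} match $b_K$, $1^*_{\cO_K}$ and $1\otimes\tilde I_K^*$. Adjoining inverses and imposing relations commute with extension of scalars, so both rows of isomorphisms follow.
\end{proof}

\section{Bases}\label{bases}

\subsection{Bases before localization}

\begin{proposition}\label{positivity}
The bases $\{I_M\}$ of $\cK^{ss}$ and $\{I_M^*\}$ of $\cK^{ss,*}$ are fixed by $\bbD$ and by the bar-involution respectively. We have
$$r(I_L)=\sum_{M,N}\zeta^L_{M,N}\,I_M\otimes I_N,\qquad I_M^**I_N^*=\sum_L\zeta^L_{M,N}\,I_L^*,$$
where $\zeta^L_{M,N}\in\bbN[v,v^{-1}]$ and $\zeta^L_{M,N}(v)=v^{-|M,N|-|N,M|}\zeta^L_{N,M}(v^{-1})$.
\end{proposition}

\begin{proof}
This follows from (P2), Proposition \ref{semisimple} and \eqref{bar}.
\end{proof}

In \cite[\S7.2]{FLX}, the next formula is proved when $\cO_{K\oplus M}$ is a maximal orbit. It holds without that assumption.

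\begin{proposition}\label{KI}
For $K=K_P\oplus K_Q^*$ and every $M\in\Lambda$, we have
$$\tilde I_K^**\tilde I_M^*=v^{\langle\hat P-\hat Q,\hat M\rangle}\tilde I^*_{K\oplus M}.$$
\end{proposition}

\begin{proof}
Let $M$ run over $\rC_\ue$. The numbers $a=|K,M|$, $b=|M,K|$ and $c=\beta(K,M)-\beta(M,K)$ stay constant, by Lemma \ref{ext}(a). Corollary \ref{leading} and the additivity of $\beta$ give
$$v^{a-c}\,S_K^**S_M^*=S^*_{K\oplus M}=v^{b+c}\,S_M^**S_K^*.$$
So the $R$-linear map $T$ on $\cK^*_\ue$ with $T(S_M^*)=S^*_{K\oplus M}$ has two expressions,
$$T(x)=v^{a-c}\,S_K^**x=v^{b+c}\,x*S_K^*.$$
Since $S_K^*=I_K^*$ is bar-invariant, \eqref{bar} gives $\overline{T(x)}=v^{b+c}\,\bar x*S_K^*=T(\bar x)$. By Lemma \ref{unique}, $T(I_M^*)=I^*_{K\oplus M}$. Thus $\delta_K$ acts on the $I_M^*$ by the same formula as on the $S_M^*$. After rescaling, it acts on the $\tilde I_M^*$ as on the $\delta_M$.
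\end{proof}

\subsection{Bases after localization}

The monoid $\Sigma$ is free commutative on the $\delta_{K_{P_i}}$ and $\delta_{K_{P_i}^*}$. Let $\tilde\cI^*\cong K(\cA)\times K(\cA)$ be the group it generates in $\cD\cK^{ss,*}$. The image of $\tilde I^*_{K_P\oplus K_Q^*}$ in $\cD\cK^{ss,*,\red}$ depends only on $\alpha=\hat P-\hat Q$, and we denote it by $\tilde I^*_\alpha$. Put
$$\tilde\cI^{*,\red}=\{\tilde I_\alpha^*\mid\alpha\in K(\cA)\},\qquad\cI^{*,\rad}=\{I_M^*\mid M\text{ radical}\}.$$

\begin{theorem}\label{basis}
{\rm(a)} The products in $\tilde\cI^**\cI^{*,\rad}$ form a $\cZ$-basis of $\cD\cK^{ss,*}$.\\
{\rm(b)} The products in $\tilde\cI^{*,\red}*\cI^{*,\rad}$ form a $\cZ$-basis of $\cD\cK^{ss,*,\red}$.\\
{\rm(c)} The structure constants of both bases lie in $\bbN[v,v^{-1}]$.
\end{theorem}

\begin{proof}
(a) By Proposition \ref{KI} and \eqref{decomposition}, the products in $\Sigma*\cI^{*,\rad}$ run exactly once through the basis $\{I_M^*\}$ of $\cK^{ss,*}$, up to powers of $v$. Now clear denominators on the left.

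(b) By (a), $\cD\cK^{ss,*}$ is a free left module on $\cI^{*,\rad}$ over the group algebra $\cT=\cZ[\tilde\cI^*]$. The elements $\delta_{K_P\oplus K_P^*}-1$ are central by Corollary \ref{leading}(b). Let $J$ be the ideal they generate in $\cT$. Then $\cD\cK^{ss,*,\red}=\cD\cK^{ss,*}/(J*\cD\cK^{ss,*})$ is free on $\cI^{*,\rad}$ over $\cT/J\cong\cZ[K(\cA)]$.

(c) Elements of $\tilde\cI^*$ commute with each $I_M^*$ up to powers of $v$. So it suffices to expand $I_M^**I_N^*$ by Proposition \ref{positivity}, and then to split off the contractible summands by Proposition \ref{KI}.
\end{proof}

\begin{remark}
In \cite{FLX}, the set $\tilde\cI^*$ is written $\{(\tilde I^*_{K_P\oplus K_Q^*})^{\pm1}\}$. Products of such elements must be included for it to span $\cT$. Part {\rm(c)} corrects a remark at the end of \cite[\S7.2]{FLX}, where a subtraction in an inductive formula is taken to rule out positivity. By Proposition \ref{KI}, the subtracted terms are zero.
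\end{remark}

\section{Comparison with the generic Hall algebra}\label{comparison}

The generic Hall algebra $\cH_v^\tw(\Lambda)$ of \cite{CD} has a $\bbC(v)$-basis $\{b_M\}$, and its structure constants are the rational functions of $v$ which interpolate those in \eqref{hall product}. Its reduced localization $\cD\cH_v^\red$ is formed as in \S\ref{hall}. The extension counting integral forms $\cH_v^\tw(\Lambda)_\ex$ and $(\cD\cH_v^\red)_\ex$ are the $\cZ$-spans of the $b_M$ in these two algebras.

\begin{theorem}
The assignment $b_M\mapsto\delta_M$ gives isomorphisms of $\cZ$-algebras
$$\cH_v^\tw(\Lambda)_\ex\cong\cK^{ss,*},\qquad(\cD\cH_v^\red)_\ex\cong\cD\cK^{ss,*,\red}.$$
\end{theorem}

\begin{proof}
By the proof of Corollary \ref{isomorphism}, the structure constants of $\{b_M\}$ and $\{\delta_M\}$ agree at the infinitely many values $\tr_n(v)$. So they are equal, and the first isomorphism is Theorem \ref{lattice}. It induces $\cD\cH_v^\red\cong\bbC(v)\otimes_\cZ\cD\cK^{ss,*,\red}$. The algebra $\cD\cK^{ss,*,\red}$ embeds in the right side, since it is free over $\cZ$ by Theorem \ref{basis}. It is spanned by the $\delta_M$, since $\delta_K^{-1}=\delta_{K^*}$ in it.
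\end{proof}

The further identification of $(\cD\cH_v^\red)_\ex$ with the Poisson integral form of $\mathbf{U}_v$ involves no sheaves. It is recalled as a known result in \cite[\S8.1]{FLX}, and we do not reprove it.

\end{document}
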